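\documentclass[preprint,3p,11pt,times]{elsarticle}

\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\biboptions{sort&compress,square,numbers}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jump}{\mathcal{P}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nin}{\nu_{\mathrm{in}}}
\newcommand{\nout}{\nu_{\mathrm{out}}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}

\title{Global existence for Bell-type quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

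\begin{abstract}
In a Bell-type quantum field theory particles follow Bohmian trajectories and are created and annihilated at random times. Global existence of the resulting Markov process has been known on a lattice, and in the continuum when there are no jumps and the wave function is smooth. We prove it in the continuum with jumps, for Schr\"odinger and Dirac kinetic terms and interaction kernels with finite probability flux. We also prove it for a point source without ultraviolet cut-off, where particles are created and annihilated at the boundary of the configuration space. In both cases the process has density $|\psi_t|^2$ at every time and is unique in law. The wave function need not be continuous. The proof treats inner and boundary jumps as one positive perturbation of the deterministic motion. As a special case, Bohmian mechanics exists globally for every wave function in the domain of the Hamiltonian.
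\end{abstract}

\begin{keyword}
piecewise deterministic Markov process\sep non-explosion\sep equivariance\sep Bohmian mechanics\sep interior-boundary condition
\MSC[2020] 60J25\sep 81Q65\sep 35Q49
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{s:intro}

Bell-type quantum field theories were formulated by D\"urr, Goldstein, Tumulka and Zangh\`i \cite{dgtz03,dgtz04,dgtz05} as a continuum version of a lattice model of Bell \cite{bell}. Such a theory attaches to a solution $\psi_t$ of the Schr\"odinger equation a Markov process $\{X(t)\}_{t\ge0}$ of configurations with a variable number of particles. The process is piecewise deterministic in the sense of Davis \cite{davis}. The kinetic part of the Hamiltonian gives the velocity of the particles, and the interaction gives the rates at which they appear and disappear. If the interaction is defined without ultraviolet cut-off, through an interior-boundary condition \cite{tt21,lstt}, then there are also forced jumps: a particle is annihilated when it reaches the source \cite{dgttz}.

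The predictions of these theories rest on \emph{equivariance}: if $X(0)$ has density $|\psi_0|^2$, then $X(t)$ should have density $|\psi_t|^2$. A formal computation shows that $|\psi_t|^2$ solves the forward equation. However, the velocity and the rates are singular at the zeros of $\psi_t$, trajectories may reach a singularity or infinity, and jump times may accumulate. The \emph{global existence problem} is to prove that the process is nevertheless defined for all times and is equivariant.

Two special cases are known. For motion without jumps, that is, for Bohmian mechanics, the problem was solved by Berndl, D\"urr, Goldstein, Peruzzi and Zangh\`i \cite{bdgpz} and by Teufel and Tumulka \cite{tt05}. These works need a classical velocity field. For Schr\"odinger operators they take potentials which are smooth off a singular set, and $\psi_0\in\bigcap_k\mathcal D(H^k)$. For jumps without motion, on a countable space, the problem was solved by Georgii and Tumulka \cite{gt1}. In the continuum the rates were defined rigorously in \cite{dgtzcmp}, and a possible approach to existence is discussed in \cite{gt2}. The process with an interior-boundary condition is derived in \cite{dgttz} without an existence proof. To our knowledge the problem has remained open in both continuum settings.

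In this paper we solve it for Hamiltonians with an interaction kernel of finite flux (Theorem~\ref{t:kernel}), which include the emission and absorption model of \cite{dgtz03,dgtz05} (Corollary~\ref{c:cutoff}). We also solve it for the fixed point source of \cite{lstt,dgttz}, on the full Fock space and for every $\psi_0\in\mathcal D(H)$ (Theorem~\ref{t:ibc}). In the absence of jumps our result removes the smoothness assumptions on the potential and on the wave function just mentioned (Corollary~\ref{c:bohm}).

The scheme of the proof comes from the work of Gwi\.zd\.z and Tyran-Kami\'nska \cite{gtk}, which combines the perturbation methods of Kato \cite{kato} and Greiner \cite{greiner}. There, inner and boundary jumps form a single positive operator on a space with an inner and a boundary component. A Green identity balances the mass, and invariant densities of the process are related to fixed points of the operator that describes it at jump times. The theorems of \cite{gtk} require a continuous flow with a Jacobian, which we do not have. We therefore derive the Green identity from Smirnov's decomposition of currents \cite{smirnov}, applied in space-time as in \cite{bb}. To select the trajectories we use maximal functions, an idea from the theory of Sobolev vector fields \cite{cdl,bcdl}. The Bohmian velocity need not be a Sobolev field. We show that it still satisfies the required pointwise inequality, with a weight that is integrable against $|\psi|^2$. The comparison of a minimal process with $|\psi|^2$ through the expected number of jumps already appears in \cite{gt1}.

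The results are stated in Section~\ref{s:main}. Section~\ref{s:abstract} contains an abstract criterion for global existence, which we apply in Section~\ref{s:proofs}. Examples are given in Section~\ref{s:examples}, and two auxiliary facts are proved in the appendix.

\section{Main results}\label{s:main}

\subsection{Preliminaries}\label{s:prel}

For each $n$ from a countable set let $Z_n$ be a closed subset of $\R^{d_n}$, $d_n\ge0$, and let $\mathcal S_n$ be a finite, possibly empty, family of proper affine subspaces of $\R^{d_n}$. We put $E_n^0=Z_n\setminus\bigcup\mathcal S_n$, choose a Borel set $\Gamma_n\subset Z_n\setminus E_n^0$, and call $E_n=E_n^0\cup\Gamma_n$ the $n$th \emph{sector}. The disjoint unions over $n$ are denoted by $E$, $E^0$ and $\Gamma$. The set $\Gamma$ is the \emph{active boundary}. Let $m$ be a $\sigma$-finite Borel measure on $E$ with $m(\Gamma)=0$. Let $t\mapsto\rho_t$ be a continuous map from $\R_+=[0,\infty)$ into the probability densities in $L^1(E,m)$, and put
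\[
\mu(dt,dx)=\rho_t(x)\,m(dx)\,dt .
\]
The \emph{characteristics} are a Borel velocity field $v(t,x)\in\R^{d_n}$, $x\in E_n$, a Borel jump rate $q(t,x)\ge0$, and a transition probability $\jump(t,x,dx')$ from $\R_+\times E$ to $E$. We always require $q$ to be $\mu$-integrable on $[0,T]\times E$ for every $T<\infty$.

A \emph{system of Lipschitz weights} is a countable family $(U_k,\ell_k)$ with the following properties. Each $U_k$ is a relatively open subset of a sector, and these sets cover $E$. Each $\ell_k\colon\R_+\times E\to[0,\infty]$ is Borel and $\mu$-integrable on $[0,T]\times E$ for every $T$, and
\begin{equation}\label{e:weights}
|v(t,x)-v(t,x')|\le\big(\ell_k(t,x)+\ell_k(t,x')\big)|x-x'|,\quad t\ge0,\ x,x'\in U_k,\ x\ne x'.
\end{equation}
A \emph{trajectory} is an absolutely continuous curve $\gamma\colon[s,t]\to E_n$, $s<t$, such that $\gamma'(r)=v(r,\gamma(r))$ a.e.\ and $\gamma(r)\in E^0$ for $s<r<t$. It is \emph{regular} if $q$ and all $\ell_k$ are integrable along it.

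\begin{lemma}\label{l:flow}
For $s<t$ and $x\in E$ there is at most one regular trajectory on $[s,t]$ starting at $x$. The set of $(s,t,x)$ for which it exists is Borel, and its end point $\phi_{s,t}(x)$ is a Borel function on this set.
\end{lemma}

The proof is in the appendix. Let $I(s,x)$ be the interval of those $t>s$ for which $\phi_{s,t}(x)$ is defined. Let $t_+=t_+(s,x)$ be its supremum, with $t_+=s$ if it is empty.

The \emph{minimal process} is built from consecutive flights. It starts at $\tau_0=0$ with density $\rho_0$. If $(\tau_k,X(\tau_k))=(s,x)$, then $X(t)$ follows $\phi_{s,t}(x)$, and the probability that no random jump has occurred by time $t\in I(s,x)$ is
\[
S_{s,x}(t)=\exp\Big\{-\int_s^tq(r,\phi_{s,r}(x))\,dr\Big\}.
\]
Suppose that $t_+<\infty$ and that no random jump occurs before $t_+$. If $t_+\in I(s,x)$ and $\phi_{s,t_+}(x)\in\Gamma$, then there is a forced jump at $t_+$. Otherwise the process is \emph{lost} at $t_+$. At a jump time $\tau_{k+1}$ of either kind the new position has law $\jump(\tau_{k+1},X(\tau_{k+1}^-),\cdot)$. The process is also lost at $\lim_k\tau_k$ if this limit is finite. Since $\phi_{t,r}\circ\phi_{s,t}=\phi_{s,r}$, this is a Markov process, as in \cite{davis}.

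To state uniqueness we use a notion that does not involve the weights. A \emph{dominated solution} is a process $X'$ with initial density $\rho_0$ and with finitely many jump times $0<\tau_1'<\tau_2'<\cdots$ in each bounded interval, such that
\begin{enumerate}[(a)]
\item on every bounded interval $[s,t)$ with no jump time in $(s,t)$ the path is the restriction of a trajectory on $[s,t]$;
\item the marked point process $(\tau_k',X'(\tau_k'))_{k\ge1}$ has the compensator
\[
\jump(t,X'(t^-),dx)\Big(q(t,X'(t^-))\,dt+\sum_{r:\,X'(r^-)\in\Gamma}\delta_r(dt)\Big);
\]
\item there is a constant $C$ such that the law of $X'(t)$ is at most $C\rho_tm$ for all $t$.
\end{enumerate}
Condition (c) is the usual kind of restriction for non-Lipschitz vector fields, see \cite{cdl,bcdl}. Every equivariant process satisfies it.

We say that $(v,q,\jump)$ is \emph{well posed for} $\rho$ if there is a system of Lipschitz weights such that
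\begin{enumerate}[(W1)]
\item almost surely the minimal process $X$ is never lost;
\item $X(t)$ has density $\rho_t$ for every $t\ge0$;
\item every dominated solution has the same law as $X$.
\end{enumerate}
In that case $X$ is itself a dominated solution. Hence its law depends neither on the weights nor on the values of $v$ and $q$ on $\mu$-null sets.

\subsection{Hamiltonians with an interaction kernel}\label{s:kernel}

Let $Z_n=\R^{d_n}$ and $\Gamma=\emptyset$, and suppose that all subspaces in $\mathcal S_n$ have codimension at least $3$. Let $m$ be the Lebesgue measure on each sector, or the unit mass if $d_n=0$. A wave function is an element $\psi=(\psi^n)$ of $\mathcal H=\bigoplus_nL^2(\R^{d_n};\C^{k_n})$. For $x\in E_n$ we consider
\begin{equation}\label{e:H}
H\psi(x)=-\frac{c_n}2\Delta\psi(x)-\frac i2\sum_{l=1}^{d_n}\big(A_l\partial_l\psi+\partial_l(A_l\psi)\big)(x)+V(x)\psi(x)+\int_EH_I(x,x')\psi(x')\Lambda(x,dx').
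\end{equation}
Here $c_n\ge0$, the functions $V$ and $A_l$ are Borel with values in the Hermitian matrices, and the $A_l$ are bounded and Lipschitz on each sector. This covers Schr\"odinger, Pauli and Dirac operators, with masses absorbed in the coordinates. The kernel $\Lambda$ is a countable sum of finite kernels, the measure $m(dx)\Lambda(x,dx')$ is symmetric, and the Borel matrices $H_I$ satisfy $H_I(x',x)=H_I(x,x')^*$.

\begin{assumption}\label{a:reg}
We have $\psi\in C^1(\R_+;\mathcal H)$ and $\|\psi_t\|=1$. For all $n$ and $T$,
\[
\psi^n\in L^2(0,T;H^1(\R^{d_n})),\qquad c_n\psi^n\in L^2(0,T;H^2_{\mathrm{loc}}(E_n)).
\]
For almost all $(t,x)$ the integral in \eqref{e:H} converges absolutely and $i\partial_t\psi_t(x)=H\psi_t(x)$.
\end{assumption}

Put $\rho_t=|\psi_t|^2$ and
\[
w_l=-ic_n\partial_l\psi+A_l\psi,\qquad J_t(x,x')=2\im\big(\psi_t(x')^*H_I(x',x)\psi_t(x)\big).
\]
Following \cite{dgtz05}, the characteristics are
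\begin{equation}\label{e:char}
v_l=\frac{\re(\psi^*w_l)}{|\psi|^2},\qquad q(t,x)\jump(t,x,dx')=\frac{J_t(x,x')^+}{|\psi_t(x)|^2}\,\Lambda(x,dx'),
\end{equation}
where $v$ and $q$ are set to zero wherever these formulas give no finite value.

\begin{assumption}\label{a:flux}
For every $T<\infty$,
\begin{equation}\label{e:flux}
\int_0^T\!\!\int_E\int_EJ_t(x,x')^+\Lambda(x,dx')\,m(dx)\,dt<\infty .
\end{equation}
\end{assumption}

\begin{theorem}\label{t:kernel}
Under Assumptions~\ref{a:reg} and \ref{a:flux} the characteristics \eqref{e:char} are well posed for $|\psi|^2$. The expected number of jumps in $[0,T]$ is the integral in \eqref{e:flux}.
\end{theorem}

We prove Theorem~\ref{t:kernel} in Section~\ref{s:pkernel}. For any equivariant process with the rates \eqref{e:char}, the integral in \eqref{e:flux} is the expected number of jumps. So Assumption~\ref{a:flux} is necessary for this number to be finite.

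\begin{remark}
If $\psi$ is of class $C^2$ on $\R_+\times E^0$, then the paths avoid the zeros of $\psi$ and are classical solutions between jumps. Indeed, $(|\partial_t\psi|+|v||\nabla\psi|)/|\psi|$ is locally $\mu$-integrable, so by (W2) it is almost surely integrable along the path. By Gronwall's inequality, $\psi$ vanishes along a flight either nowhere or identically, and (W2) excludes the second case. This is the argument of \cite{bdgpz,tt05}.
\end{remark}

\subsection{A point source with an interior-boundary condition}\label{s:ibc}

Let $\Fock=\bigoplus_{n\ge0}L^2_{\mathrm{sym}}(\R^{3n})$, with number operator $\Num$, and write $(a(y)\psi)^n=\sqrt{n+1}\,\psi^{n+1}(y,\cdot)$. Fix $\kappa>0$ and $g\in\R$. Let $h=(-\Delta+\kappa^2)/2$ on $L^2(\R^3)$, and let $H_0$ act as $h_1+\dots+h_n$ on the $n$th sector. The fundamental solution of $h$ is $G(y)=e^{-\kappa|y|}/(2\pi|y|)$. We put
\[
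f=-gG,\qquad W=\exp\big(a^*(f)-a(f)\big),\qquad H=WH_0W^*.
\]
It is shown in \cite{lstt} that, up to an additive constant, $H$ is the Hamiltonian of a point source at the origin defined by an interior-boundary condition. The constant does not affect the process, and our proofs use only the formula above. For $\psi\in\mathcal D(H)$ we have, by Lemma~\ref{l:structure} below,
\begin{equation}\label{e:ibc}
\sqrt{n+1}\,\psi^{n+1}(y,Y)=-gG(y)\psi^n(Y)+\chi^n(y,Y),\qquad\chi\in H^2(\R^3;\Fock).
\end{equation}
This is the interior-boundary condition. The net flux from the configuration $Y$ to the next sector is
\begin{equation}\label{e:J}
J^n(Y)=-2g\im\big(\overline{\psi^n(Y)}\,\chi^n(0,Y)\big).
\end{equation}

We now describe the process of \cite{dgttz}. Write $y_j=r_j\omega_j$ and take $Z_n=([0,\infty)\times\mathbb S^2)^n\subset\R^{4n}$. Let $\mathcal S_n$ consist of the hyperplanes $\{r_j=0\}$, so that $E_n^0$ is identified with $(\R^3\setminus\{0\})^n$. Let $m$ be the Lebesgue measure on this set, and let $\Gamma_n$ be the set where exactly one $r_j$ vanishes. Given $\psi_t=e^{-itH}\psi_0$, the characteristics are as follows.
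\begin{enumerate}[(B1)]
\item The field $v$ is $y_j'=\im(\nabla_j\psi^n_t/\psi^n_t)$, written in the coordinates $(r_j,\omega_j)$.
\item At $Y\in E_n^0$ the rate is $q=(J^n_t)^+/|\psi^n_t|^2$. A jump inserts a particle $(0,\omega)$, with $\omega$ uniform on $\mathbb S^2$, in one of the $n+1$ places of the list $Y$, chosen uniformly.
\item A jump from $\Gamma$ deletes the particle with $r_j=0$.
\end{enumerate}
We set $v=0$ and $q=0$ on $\Gamma$ and at the zeros of $\psi$. By (B2), a new particle leaves the source in the direction $\omega$.

\begin{theorem}\label{t:ibc}
For every $\psi_0\in\mathcal D(H)$ with $\|\psi_0\|=1$ the characteristics \textup{(B1)--(B3)} are well posed for $|\psi|^2$. The expected number of creations and annihilations in $[0,T]$ is
\[
\int_0^T\sum_{n\ge0}\|J_t^n\|_{L^1}\,dt\le\frac{2|g|T}{\sqrt{2\pi\kappa}}\,\|H\psi_0\|.
\]
\end{theorem}

The proof is in Section~\ref{s:pibc}. In particular, almost surely the direction of emission determines the subsequent flight, and every annihilated particle reaches the source with a limiting direction.

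\begin{remark}
We do not treat moving point sources without cut-off. Nor do we treat kernels of infinite flux, such as that of the kinetic energy $\sqrt{1-\Delta}$.
\end{remark}

\section{A criterion for global existence}\label{s:abstract}

\subsection{Inner and boundary fluxes}

We return to the setting of Section~\ref{s:prel}. Let $\beta$ be a Borel measure on $\R_+\times\Gamma$, which will be the flux of forced jumps. We join the two kinds of jumps by putting
\[
\nout=q\mu+\beta,\qquad\nin=\nout\jump,\qquad\text{where}\quad(\nu\jump)(dt,dx')=\int_{x\in E}\nu(dt,dx)\jump(t,x,dx').
\]
Consider the following conditions, for all $n$ and $T<\infty$.
\begin{enumerate}[(i)]
\item There is a system of Lipschitz weights, and $|v|$ is $\mu$-integrable on $[0,T]\times E_n$.
\item The measure $\nout$ is finite on $[0,T]\times E$ and vanishes on each $\{t\}\times E$. The measures $\nin$ and $\beta$ are mutually singular.
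\item For every $\Phi\in C_c^1((0,\infty)\times\R^{d_n})$, with integrals over $\R_+\times E_n$,
\begin{equation}\label{e:balance}
\int(\partial_t\Phi+v\cdot\nabla\Phi)\,d\mu=\int\Phi\,d\nout-\int\Phi\,d\nin .
\end{equation}
\item If $\Sigma\in\mathcal S_n$ and $r$ is the distance from $\Sigma$, then
\[
\liminf_{\varepsilon\downarrow0}\frac1\varepsilon\int_{[0,T]\times\{x\in E_n:\,0<r<\varepsilon\}}|v\cdot\nabla r|\,d\mu\le|\nin-\nout|\big([0,T]\times(E_n\cap\Sigma)\big).
\]
\end{enumerate}
Condition (iii) is the forward equation together with its boundary condition. Condition (iv) will prevent curves from touching $\Sigma$ without starting or ending there.

\begin{theorem}\label{t:abstract}
If \textup{(i)--(iv)} hold, then $(v,q,\jump)$ is well posed for $\rho$, and the points $(\tau_k,X(\tau_k^-))$, $k\ge1$, have the intensity measure $\nout$.
\end{theorem}

For the proof we fix $T$, restrict $\mu$, $\beta$, $\nin$ and $\nout$ to $[0,T)\times E$, and write $\lambda_t=\delta_t\otimes\rho_tm$.

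\subsection{A Green identity along regular trajectories}

We use the following theorem of Smirnov \cite{smirnov}, see also \cite{ps}. Let $\mathbf T$ be a finite $\R^D$-valued measure on $\R^D$ whose divergence is a finite measure. Suppose that $\mathbf T$ is \emph{acyclic}, that is, $0\le\theta\le1$ and $\dive(\theta\mathbf T)=0$ imply $\theta\mathbf T=0$. Then there is a finite measure $\eta$ on oriented, non-constant, simple rectifiable curves such that
\begin{equation}\label{e:smirnov}
\mathbf T=\int[\gamma]\,\eta(d\gamma),\qquad|\mathbf T|=\int|[\gamma]|\,\eta(d\gamma),
\end{equation}
where $[\gamma]$ is the unit tangent times the arc length. The initial points of the curves are distributed according to $(\dive\mathbf T)^+$, and the end points according to $(\dive\mathbf T)^-$.

\begin{lemma}\label{l:curves}
There is a measure $\eta$ on regular trajectories $\gamma\colon[s_\gamma,t_\gamma]\to E$, $0\le s_\gamma<t_\gamma\le T$, such that
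\begin{equation}\label{e:occupation}
\int\!\!\int_{s_\gamma}^{t_\gamma}F(t,\gamma(t))\,dt\,\eta(d\gamma)=\int F\,d\mu
\end{equation}
for all Borel $F\ge0$. The point $(s_\gamma,\gamma(s_\gamma))$ is distributed according to $\lambda_0+(\nin-\nout)^+$, and $(t_\gamma,\gamma(t_\gamma))$ according to $\lambda_T+(\nin-\nout)^-$.
\end{lemma}

\begin{proof}
We work in one sector and sum over the sectors at the end. By (i), $\mathbf T=(1,v)\mu$ is a finite measure on $\R^{1+d_n}$. From (ii), (iii) and the continuity of $t\mapsto\rho_t$ we get
\[
\dive\mathbf T=\lambda_0-\lambda_T+\nin-\nout .
\]
Suppose that $0\le\theta\le1$ and $\dive(\theta\mathbf T)=0$. Test this equation with $t\,\zeta(\varepsilon t,\varepsilon x)$, where $\zeta\in C_c^\infty$ equals $1$ near the origin, and let $\varepsilon\to0$. This gives $\int\theta\,d\mu=0$. Thus $\mathbf T$ is acyclic and Smirnov's theorem applies.

By \eqref{e:smirnov}, almost every curve has the unit tangent $(1,v)/|(1,v)|$ at almost all of its points. The time coordinate therefore has an a.e.\ positive derivative with respect to the arc length, so its inverse is absolutely continuous. Hence the curve is the graph of an absolutely continuous solution of $\gamma'=v(t,\gamma)$. The time component of \eqref{e:smirnov} is \eqref{e:occupation}. It follows that almost every curve lies in $E_n^0$ at almost all times, and so in the closed set $Z_n$ at all times. It also follows that $q$ and all $\ell_k$ are integrable along it. Its two ends have the stated distributions, so they lie in $E_n$.

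It remains to exclude visits to $\Sigma\in\mathcal S_n$ at interior times. Let $\mathcal B$ be the set of curves with such a visit, and let $N_\varepsilon(\gamma)$ be the total variation of $\min(r(\gamma(\cdot))/\varepsilon,1)$. Since $r(\gamma(\cdot))$ does not vanish on any interval,
\[
\liminf_{\varepsilon\downarrow0}N_\varepsilon(\gamma)\ge\mathbf 1_\Sigma(\gamma(s_\gamma))+\mathbf 1_\Sigma(\gamma(t_\gamma))+2\cdot\mathbf 1_{\mathcal B}(\gamma).
\]
By \eqref{e:occupation}, $\int N_\varepsilon\,d\eta$ is the quantity under the lower limit in (iv). The integral of the first two terms on the right equals the right-hand side of (iv), which is finite. Fatou's lemma gives $\eta(\mathcal B)=0$.
\end{proof}

Let $R$ be the substochastic kernel that gives the end of a flight stopped at $T$. Explicitly, for $s<T$ and $t_*=\min(t_+(s,x),T)$,
\[
RF(s,x)=\int_s^{t_*}S_{s,x}(t)\,(qF)(t,\phi_{s,t}(x))\,dt+S_{s,x}(t_*)F(t_*,\phi_{s,t_*}(x)).
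\]
The last term is present only if $t_*\in I(s,x)$ and either $t_*=T$ or $\phi_{s,t_*}(x)\in\Gamma$.

\begin{lemma}\label{l:green}
We have $(\lambda_0+\nin)R=\nout+\lambda_T$.
\end{lemma}

\begin{proof}
Let $F$ be a bounded Borel function on $[0,T]\times E$ and let $u=RF$. Put $\tilde u=u$ on $[0,T)\times E^0$ and $\tilde u=F$ elsewhere. Consider a regular trajectory $\gamma$ on $[s_\gamma,t_\gamma]\subset[0,T]$, and write $q(t)$ and $F(t)$ for the values along it. If $\gamma(t_\gamma)\in\Gamma$, then $\gamma$ has no regular continuation. Otherwise its regular continuations are exactly the regular trajectories starting from its end point. By Lemma~\ref{l:flow}, in both cases
\[
u(t,\gamma(t))=\int_t^{t_\gamma}e^{-\int_t^rq}\,q(r)F(r)\,dr+e^{-\int_t^{t_\gamma}q}\,\tilde u(t_\gamma,\gamma(t_\gamma)),\quad s_\gamma\le t<t_\gamma .
\]
The right-hand side is absolutely continuous on $[s_\gamma,t_\gamma]$, with derivative $q(u-F)$. Hence
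\[
\tilde u(t_\gamma,\gamma(t_\gamma))-u(s_\gamma,\gamma(s_\gamma))=\int_{s_\gamma}^{t_\gamma}\big(q(u-F)\big)(t,\gamma(t))\,dt .
\]
We integrate this with respect to $\eta$. By (ii), the common part $\nin\wedge\nout$ is carried by $[0,T)\times E^0$, where $\tilde u=u$. We may therefore add it to the distributions of both ends, and we obtain
\[
\int\tilde u\,d(\lambda_T+\nout)-\int u\,d(\lambda_0+\nin)=\int q(u-F)\,d\mu .
\]
The first integral equals $\int F\,d(\lambda_T+\beta)+\int qu\,d\mu$. After cancelling the finite term $\int qu\,d\mu$ we get $\int u\,d(\lambda_0+\nin)=\int F\,d(\lambda_T+\nout)$.
\end{proof}

\subsection{Expansion in the number of jumps}

For a finite measure $\sigma$ on $[0,T)\times E$ let
\[
\sigma K=\big((\sigma R)|_{\{t<T\}}\big)\jump .
\]
This positive contraction acts on the inner and the boundary part of $\sigma$ together. It is the space-time form of the operator $K$ in \cite{gtk}.

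\begin{proof}[Proof of Theorem~\ref{t:abstract}]
By Lemma~\ref{l:green}, the finite measure $\lambda=\lambda_0+\nin$ satisfies $\lambda=\lambda_0+\lambda K$. Thus
\[
\lambda=\sum_{k=0}^{N-1}\lambda_0K^k+\lambda K^N,\quad N\ge1 .
\]
The remainders decrease, so they converge in total variation to a finite measure $\sigma$ with $\sigma K=\sigma$. A flight that ends with a jump has positive duration. Hence the function $F(t,x)=e^{-t}$ satisfies $KF<F$ everywhere, and $\int(F-KF)\,d\sigma=0$ forces $\sigma=0$. Using Lemma~\ref{l:green} again, we get
\begin{equation}\label{e:series}
\sum_{k=0}^\infty\lambda_0K^kR=\nout+\lambda_T .
\end{equation}

The measure $\lambda_0K^k$ is the law of $(\tau_k,X(\tau_k))$ on the event that the $k$th jump occurs before $T$. So the part of \eqref{e:series} on $\{t<T\}$ is the statement about the intensity. The part on $\{t=T\}$ says that $\rho_Tm$ is the law of $X(T^-)$ on the event that some flight begun before $T$ lasts until $T$. Since $\rho_Tm$ has mass $1$, this event has probability $1$. As $T$ is arbitrary, (W1) follows. By (ii) there is almost surely no jump at a given time, which gives (W2). Property (W3) is proved in the appendix.
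\end{proof}

\section{Proofs of main results}\label{s:proofs}

\subsection{Lipschitz weights for Bohmian velocities}\label{s:lip}

Let $U$ be a bounded Borel subset of a Euclidean space and let $\varpi$ be a measure on $U$. We denote by $\M(U,\varpi)$ the class of Borel functions $F$ on $\R_+\times U$ for which there is a Borel function $b\ge|F|$, with values in $[0,\infty]$, such that
\[
|F(t,x)-F(t,x')|\le\big(b(t,x)+b(t,x')\big)|x-x'|\quad(x\ne x'),\qquad\int_0^T\!\!\int_Ub^2\,d\varpi\,dt<\infty\quad(T<\infty).
\]
This is a vector space, and it is stable under multiplication by Lipschitz functions of $x$. It is also stable under changes on null sets, because we may put $b=\infty$ there.

\begin{lemma}\label{l:quotient}
Let $u,w\in\M(U,\varpi)$ take values in $\C^k$. Put $\Theta=u^*w/|u|^2$, with $\Theta=0$ where $u=0$. Then $\Theta$ satisfies an inequality of the form \eqref{e:weights} on $U$, with a weight $\ell$ such that $\int_0^T\!\int_U\ell\,|u|^2\,d\varpi\,dt<\infty$ for all $T$.
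\end{lemma}

\begin{proof}
Choose one function $b$ for both $u$ and $w$. Put $B=b/|u|\ge1$, with $B=\infty$ where $u=0$. Fix $t$ and suppose that $|u(x)|\ge|u(x')|>0$. For nonzero vectors we have
\[
\Big|\frac z{|z|^2}-\frac{z'}{|z'|^2}\Big|=\frac{|z-z'|}{|z||z'|}.
\]
Therefore
\begin{align*}
|\Theta(x)-\Theta(x')|&\le\frac{|w(x)-w(x')|}{|u(x)|}+\frac{|w(x')|}{|u(x')|}\,\frac{|u(x)-u(x')|}{|u(x)|}\\
&\le\big(1+B(x')\big)\big(B(x)+B(x')\big)|x-x'|\le3\big(B(x)^2+B(x')^2\big)|x-x'|.
\end{align*}
We take $\ell=3B^2$. Then $\ell|u|^2\le3b^2$, with the convention $\infty\cdot0=0$.
\end{proof}

To find functions in $\M$ we use the Hardy--Littlewood maximal operator $M$. If $F\in H^1(\R^d)$, then at Lebesgue points (see \cite{hajlasz})
\begin{equation}\label{e:hajlasz}
|F(x)-F(x')|\le C_d\big(M|\nabla F|(x)+M|\nabla F|(x')\big)|x-x'|.
\end{equation}
The operator $M$ is bounded on $L^2(\R^d)$. By Muckenhoupt's theorem \cite{muck}, it is also bounded on the space $L^2(\R^3\times\R^{3n},|y|^{-2}dy\,dY)$, since $|y|^{-2}$ is an $A_2$ weight. Let $\varpi$ be either of these two measures. Multiplying by a smooth cut-off and using \eqref{e:hajlasz}, we obtain the following.
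\begin{itemize}
\item[($*$)] If $O$ is an open neighbourhood of $\overline U$ and $F,\nabla F\in L^2([0,T]\times O,dt\,d\varpi)$ for all $T$, then $F\in\M(U,\varpi)$.
\end{itemize}
Below we also use the cut-off $\theta_\varepsilon(r)=\min\{1,(r/\varepsilon-1)^+\}$.

\subsection{Proof of Theorem~\ref{t:kernel}}\label{s:pkernel}

We check (i)--(iv) with $\beta=0$. Cover $E_n$ by countably many balls $U$ with closures in $E_n$. By Assumption~\ref{a:reg} and ($*$), $\psi$ and $w_l$ belong to $\M(U,m)$. Lemma~\ref{l:quotient} then gives a system of Lipschitz weights. Since $\rho|v|\le|\psi||w|$, condition (i) holds. Condition (ii) follows from Assumption~\ref{a:flux}.

We have $J_t(x',x)=-J_t(x,x')$, and $J_t(x,x')=0$ if $\psi_t(x)=0$. By the symmetry of $m(dx)\Lambda(x,dx')$, the density of $\nin-\nout$ with respect to $m(dx)\,dt$ is
\[
\int_E\big(J_t(x',x)^+-J_t(x,x')^+\big)\Lambda(x,dx')=2\im\int_E\psi_t(x)^*H_I(x,x')\psi_t(x')\Lambda(x,dx').
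\]
Moreover, $\partial_t\rho=2\im(\psi^*H\psi)$. The differential terms of \eqref{e:H} contribute $-\dive\re(\psi^*w)$, by the product rule for Sobolev functions, and $V$ contributes nothing. Hence \eqref{e:balance} holds for Lipschitz functions with compact support in $(0,\infty)\times E_n$.

Let $r$ be the distance from $\Sigma\in\mathcal S_n$. Since $\Sigma$ has codimension at least $3$, Hardy's inequality gives $\psi/r\in L^2([0,T]\times\R^{d_n})$. Thus
\begin{equation}\label{e:hardy}
\frac1\varepsilon\int_0^T\!\!\int_{r<2\varepsilon}\rho|v|\,dx\,dt\le2\int_0^T\!\!\int_{r<2\varepsilon}\frac{|\psi|}r\,|w|\,dx\,dt\to0\quad\text{as }\varepsilon\downarrow0 .
\end{equation}
This proves (iv). To get (iii), multiply $\Phi$ by the product of the functions $\theta_\varepsilon(r)$ over all $\Sigma\in\mathcal S_n$ and let $\varepsilon\downarrow0$. The terms with derivatives of the cut-offs vanish by \eqref{e:hardy}. Theorem~\ref{t:abstract} now applies.\qed

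\subsection{Proof of Theorem~\ref{t:ibc}}\label{s:pibc}

Put $\varphi_t=W^*\psi_t=e^{-itH_0}\varphi_0$ and $\chi_t(y)=Wa(y)\varphi_t$. We first collect the properties of the wave function that we need.

\begin{lemma}\label{l:structure}
\begin{enumerate}[\upshape(a)]
\item Formula \eqref{e:ibc} holds, and $\|h\chi_t\|_{L^2(\R^3;\Fock)}\le\|H\psi_0\|$.
\item Let $O$ be an open set with compact closure in $(\R^3\setminus\{0\})^n$. Then $\psi^n_t$ is bounded in $H^2(O)$. For every derivative $\partial^\alpha$ in $(y,Y)$ of order at most $2$,
\[
\int_\R\int_{\R^3}\int_O|y|^{-2}|\partial^\alpha\chi^n_t(y,Y)|^2\,dY\,dy\,dt<\infty .
\]
\item On $(\R^3\setminus\{0\})^n$ we have $(H\psi_t)^n=(h_1+\dots+h_n)\psi_t^n+g\chi^n_t(0,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Weyl operator $W$ preserves $\mathcal D(\Num^{1/2})$, and $a(y)W=W(a(y)+f(y))$ on this space. This gives the identity in \eqref{e:ibc}. Since the $h_j$ are positive and commute,
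\[
\|h\chi_t\|^2=\sum_kk\|h_1\varphi^k_t\|^2\le\|H_0\varphi_t\|^2=\|H\psi_0\|^2,
\]
which proves (a).

For (b) we use the normal ordered form $W=e^{-\|f\|^2/2}e^{a^*(f)}e^{-a(f)}$. For $\xi\in\Fock$ it reads
\begin{equation}\label{e:weyl}
(W\xi)^n(Y)=e^{-\|f\|^2/2}\sum_{P\subset\{1,\dots,n\}}\ \prod_{j\notin P}f(y_j)\sum_{p=0}^\infty\frac{(-1)^p}{p!}\sqrt{\frac{(|P|+p)!}{n!}}\int_{\R^{3p}}\xi^{|P|+p}(Y_P,z)f^{\otimes p}(z)\,dz,
\end{equation}
where $Y_P=(y_j)_{j\in P}$. We also use the smoothing estimate of Kato and Yajima \cite{ky},
\[
\int_\R\big\||y|^{-1}e^{it\Delta/2}F\big\|^2dt\le C\|F\|^2,\quad F\in L^2(\R^3).
\]
The free evolution in the remaining variables is unitary and commutes with $|y_1|^{-1}$. Hence, for $|\alpha|\le2$ and with constants independent of $k\ge1$,
\[
\sup_t\|\partial^\alpha\varphi^k_t\|^2+\int_\R\big\||y_1|^{-1}\partial^\alpha\varphi_t^k\big\|^2dt\le C'\|\partial^\alpha\varphi^k_0\|^2\le C''\|H_0\varphi_0\|^2 .
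\]
Now apply \eqref{e:weyl} to $\xi=\varphi_t$ and to $\xi=a(y)\varphi_t$. The factors $f(y_j)$ are smooth near $\overline O$, and $\sum_p\sqrt{(n+p+1)!}\,\|f\|^p/p!<\infty$. So (b) follows from the Cauchy--Schwarz inequality in $z$ and the triangle inequality in $p$.

For (c), let $\xi$ be a symmetric function in $C_c^\infty((\R^3\setminus\{0\})^n)$. Omitting $t$, we have
\[
\langle\xi,H\psi\rangle=\int\langle a(y)W^*\xi,h\,a(y)\varphi\rangle\,dy=\int\langle(a(y)+gG(y))\xi,h\chi(y)\rangle\,dy .
\]
Away from $y=0$ we have $hG=0$, and so $h\chi(y)=h\,a(y)\psi$ there. The term with $a(y)\xi$ is therefore $\langle\xi,(h_1+\dots+h_n)\psi^n\rangle$. The other term is $g\langle\xi,\chi(0)\rangle$.
\end{proof}

Let $\sigma_n$ be the signed measure on $\R_+\times\Gamma_{n+1}$ which on each of the $n+1$ faces $\{r_j=0\}$ equals
\[
\frac{J^n_t(Y)}{4\pi(n+1)}\,dt\,d\omega_j\,dY,
\]
where $Y$ lists the other particles. We check (i)--(iv) with $\beta=\sum_n\sigma_n^-$. By symmetry it is enough to study the first particle $y=r\omega$ in the sector $n+1$. We write $\Psi=\sqrt{n+1}\,\psi^{n+1}$, so that $\rho=|\Psi|^2/(n+1)$ in this sector.

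\emph{Step 1: the fluxes.} By (B2) and (B3), on $\R_+\times E_n$ we have, with $\sigma_{-1}=0$,
\begin{equation}\label{e:nus}
\nout=(J^n)^+\,dt\,dm+\sigma_{n-1}^-,\qquad\nin=(J^n)^-\,dt\,dm+\sigma_{n-1}^+ .
\end{equation}
Since $\chi(0)=\int G\,h\chi\,dy$ and $\|G\|^2=1/(2\pi\kappa)$, Lemma~\ref{l:structure}(a) gives
\[
\nout([0,T]\times E)=\int_0^T\sum_n\|J_t^n\|_{L^1}\,dt\le2|g|\int_0^T\|\chi_t(0)\|\,dt\le\frac{2|g|T}{\sqrt{2\pi\kappa}}\|H\psi_0\|.
\]
The measures $\sigma_n^+$ and $\sigma_n^-$ are mutually singular, so (ii) holds.

\emph{Step 2: the current near the source.} Let $r'$ and $\omega'$ denote the components of $v$ that belong to the first particle. Since $G$ is real and radial, \eqref{e:ibc} gives
\begin{equation}\label{e:current}
|\Psi|^2r'=gG'(r)\im\big(\overline{\psi^n}\chi^n\big)+\im\big(\overline\Psi\,\partial_r\chi^n\big),\qquad|\Psi|^2|\omega'|\le|\Psi|\,\frac{|\nabla_y\chi^n|}r .
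\end{equation}
By Lemma~\ref{l:structure}(a) and the Sobolev embedding, $y\mapsto\chi_t(y)\in\Fock$ is bounded and H\"older continuous, uniformly in $t$. By Hardy's inequality, $\nabla_y\chi_t/r$ is bounded in $L^2$. As $G'\in L^1(\R^3)$, both expressions in \eqref{e:current} are bounded in $L^1(dy\,dY)$. Thus $|v|$ is $\mu$-integrable on $[0,T]\times E_{n+1}$.

Next we show that, uniformly in $t$,
\begin{equation}\label{e:trace}
\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^\varepsilon\!\int_{\mathbb S^2}\int\Big|r^2|\Psi|^2r'-\frac{J^n(Y)}{4\pi}\Big|\,dY\,d\omega\,dr=0 .
\end{equation}
We have $4\pi r^2G'(r)\to-2$ and $\chi(r\omega)\to\chi(0)$ in $\Fock$. So $r^2$ times the first term in \eqref{e:current} tends to $J^n/(4\pi)$ in $L^1(dY)$, uniformly in $\omega$ and $t$. The contribution of the second term is at most
\[
\|\Psi\|_{L^2(r<\varepsilon)}\,\|\nabla_y\chi/r\|_{L^2}=O(\varepsilon^{1/2}),
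\]
by \eqref{e:ibc}. This proves \eqref{e:trace}. Together with \eqref{e:nus} it gives (iv), with equality.

\emph{Step 3: the forward equation.} By parts (b) and (c) of Lemma~\ref{l:structure},
\[
\partial_t|\psi^n|^2+\dive\im\big(\overline{\psi^n}\nabla\psi^n\big)=-J^n\quad\text{on }(0,\infty)\times(\R^3\setminus\{0\})^n .
\]
Given $\Phi\in C_c^1((0,\infty)\times\R^{4n})$, we test this equation with $\Phi\prod_j\theta_\varepsilon(r_j)$, which is Lipschitz and compactly supported in that set. By \eqref{e:trace}, the terms containing $\theta_\varepsilon'$ converge to $\int\Phi\,d\sigma_{n-1}$. The other terms converge by dominated convergence. We obtain
\[
\int(\partial_t\Phi+v\cdot\nabla\Phi)\,d\mu+\int\Phi\,d\sigma_{n-1}=\int\Phi J^n\,dm\,dt .
\]
In view of \eqref{e:nus}, this is (iii).

\emph{Step 4: Lipschitz weights.} Near a point of $E^0$ the polar coordinates are smooth, and the weights are obtained as in Section~\ref{s:pkernel}. A point of $\Gamma_{n+1}$ with $r=0$ has a neighbourhood $U=[0,1)\times\mathbb S^2\times U'$, where $U'$ is a ball with closure in $(\R^3\setminus\{0\})^n$. Let $\varpi=G^2\,dy\,dY$, which on $U$ is comparable to $|y|^{-2}dy\,dY$. By Lemma~\ref{l:structure}(b) and ($*$), the functions
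\begin{equation}\label{e:list}
\psi^n(Y),\qquad\nabla_Y\psi^n(Y),\qquad\chi^n,\qquad\nabla_y\chi^n,\qquad\nabla_Y\chi^n
\end{equation}
belong to $\M$ in the Cartesian coordinates $(y,Y)$. For the first two we use that $|y|^{-2}$ is locally integrable in $\R^3$. The Cartesian coordinates are Lipschitz functions on $U$. Hence the functions \eqref{e:list} belong to $\M(U,\varpi)$, with $b=\infty$ on $\{r=0\}$.

Put $\vartheta(r)=1/G=2\pi re^{\kappa r}$ and $u=-g\psi^n+\vartheta\chi^n$. Then $\Psi=Gu$, and the real factor $G$ does not affect the velocity. If $\Pi_\omega$ is the projection onto $\omega^\perp$, then
\[
r'=\im\frac{\vartheta'\chi^n+\vartheta\,\omega\cdot\nabla_y\chi^n}u,\qquad\omega'=\im\frac{(\vartheta/r)\,\Pi_\omega\nabla_y\chi^n}u,\qquad Y'=\im\frac{-g\nabla_Y\psi^n+\vartheta\nabla_Y\chi^n}u .
\]
The functions $\vartheta$, $\vartheta'$, $\vartheta/r$ and $\omega$ are Lipschitz on $U$. The passage from $Y'$ to polar components is multiplication by a real Lipschitz matrix. So every component of $v$ has the form $\im(w/u)$ with $u,w\in\M(U,\varpi)$. Since $|u|^2\varpi=(n+1)\rho\,m$, Lemma~\ref{l:quotient} gives a weight on $U$. Countably many of the neighbourhoods considered cover $E$. This completes the proof of (i), and Theorem~\ref{t:abstract} gives the result.\qed

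\section{Examples}\label{s:examples}

\subsection{Bohmian mechanics}

Let $H=-\Delta/2+V$ on $L^2(\R^d)$ with a real potential $V$. We consider two cases.
\begin{enumerate}[(V1)]
\item The potential is relatively bounded with respect to $-\Delta/2$, with bound less than $1$. We put $S=\emptyset$.
\item The set $S$ is a finite union of affine subspaces of codimension at least $3$, and $V=V_1+V_2$ with both terms locally bounded off $S$. Moreover, $V_1\ge0$, the term $V_2$ is form bounded with respect to $-\Delta/2$ with bound less than $1$, and $H$ is the form sum.
\end{enumerate}

\begin{corollary}\label{c:bohm}
Assume \textup{(V1)} or \textup{(V2)}, and let $\psi_0\in\mathcal D(H)$ have norm $1$. For $|\psi_0|^2$-almost every $x$ there is a locally absolutely continuous solution $X_t(x)\in\R^d\setminus S$, $t\ge0$, of
\[
X_t'=\im(\nabla\psi_t/\psi_t)(X_t),\qquad X_0=x,
\]
such that $X_t$ maps $|\psi_0|^2dx$ to $|\psi_t|^2dx$ for every $t$. Any two Borel families of solutions with these properties agree for $|\psi_0|^2$-almost every $x$.
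\end{corollary}

\begin{proof}
Under (V1), $\psi_t$ is bounded in $\mathcal D(H)=H^2(\R^d)$. Under (V2), it is bounded in $H^1(\R^d)$ by conservation of energy. It is also bounded in $H^2_{\mathrm{loc}}(\R^d\setminus S)$, because $-\Delta\psi_t/2=H\psi_t-V\psi_t$ off $S$. We apply Theorem~\ref{t:kernel} with one sector and $H_I=0$.
\end{proof}

\subsection{Emission and absorption of bosons}

In the model of \cite{dgtz03,dgtz05} a fixed number of particles, with joint position $x\in\R^d$, emit and absorb non-relativistic bosons. On $L^2(\R^d;\C^k)\otimes\Fock$ let
\[
H=-\tfrac12\Delta+V(x)+e_0\Num+a^*(F_x)+a(F_x).
\]
Here $\Delta$ acts on all variables, $V$ satisfies (V1), $e_0\ge0$, and $(x,y)\mapsto F_x(y)$ is Borel with $c_F=\sup_x\|F_x\|_{L^2(\R^3)}<\infty$. For instance, $V$ may be a Coulomb potential and $F_x(y)=\sum_iF(y-x_i)$ with $F\in L^2(\R^3)$. Let $\mathcal D$ be the domain of $-\Delta/2+\Num$.

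\begin{corollary}\label{c:cutoff}
The operator $H$ is essentially self-adjoint on $\mathcal D$, and self-adjoint on $\mathcal D$ if $e_0>0$. For every $\psi_0\in\mathcal D$ of norm $1$ the characteristics \eqref{e:char} are well posed for $|\psi|^2$. The expected number of jumps in $[0,T]$ is at most $2c_F\int_0^T\|\Num^{1/2}\psi_t\|\,dt$.
\end{corollary}

\begin{proof}
The operators $a(F_x)$ and $a^*(F_x)$ are bounded relative to $\Num^{1/2}$. If $e_0>0$, the Kato--Rellich theorem shows that $H$ is self-adjoint on $\mathcal D$ and bounded below. Then $\psi_t$ is bounded in $\mathcal D$.

If $e_0=0$, let $L=H+\Num+c\ge1$, which is self-adjoint on $\mathcal D$ by the previous case. As a form on $\mathcal D$ we have $[H,L]=a(F_x)-a^*(F_x)$, and this operator is bounded relative to $L^{1/2}$. Essential self-adjointness follows from Nelson's commutator theorem \cite[Theorem X.37]{rs}. For $L_\varepsilon=L(1+\varepsilon L)^{-1}$ we have
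\[
[H,L_\varepsilon]=(1+\varepsilon L)^{-1}[H,L](1+\varepsilon L)^{-1},
\]
and hence $\|[H,L_\varepsilon]\xi\|\le C\|L_\varepsilon\xi\|$. Gronwall's inequality and the limit $\varepsilon\downarrow0$ give $\|L\psi_t\|\le e^{Ct}\|L\psi_0\|$.

In both cases $\psi$ has the regularity required in Assumption~\ref{a:reg}. To write $H$ in the form \eqref{e:H}, let $\Lambda((x,Y),\cdot)$ consist of two parts. The first is a unit mass at each configuration obtained by deleting one boson. The second is, for each place in the list $Y$, the image of the Lebesgue measure under insertion of $y$ at that place. Then $m\Lambda$ is symmetric. The kernel $H_I$ equals $F_x(y)/\sqrt{n+1}$ for the creation of $y$ from the sector $n$, and its conjugate for the reverse transition. By the antisymmetry of $J_t$,
\[
\int_E\int_EJ_t^+\,d\Lambda\,dm\le2\sum_n\sqrt{n+1}\int|\psi_t^{n+1}(x,y,Y)|\,|F_x(y)|\,|\psi^n_t(x,Y)|\,dx\,dy\,dY\le2c_F\|\Num^{1/2}\psi_t\|.
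\]
So Assumption~\ref{a:flux} holds, and Theorem~\ref{t:kernel} applies.
\end{proof}

\appendix
\section{Regular trajectories and uniqueness in law}

\begin{proof}[Proof of Lemma~\ref{l:flow}]
Let $\gamma_1$ and $\gamma_2$ be regular trajectories on $[s,t]$ with the same initial point, and let $[s,t_0]$ be the largest interval on which they agree. If $t_0<t$, then both curves stay in one set $U_k$ for a short time after $t_0$. During that time \eqref{e:weights} gives
\[
|\gamma_1(r)-\gamma_2(r)|\le\int_{t_0}^r\big(\ell_k(p,\gamma_1(p))+\ell_k(p,\gamma_2(p))\big)|\gamma_1(p)-\gamma_2(p)|\,dp .
\]
The coefficient is integrable. By Gronwall's inequality the curves agree beyond $t_0$, which is a contradiction.

Extend each curve by constants to an element of $C(\R_+;\R^{d_n})$. The set of triples $(s,t,\gamma)$ obtained from regular trajectories is Borel. Indeed, the conditions on the range of $\gamma$ are Borel, because $Z_n$ and $\bigcup\mathcal S_n$ are closed and $E_n$ is Borel. The integral of a nonnegative Borel function along $\gamma$ is a Borel function of the triple. Finally, it is enough to check the integral form of the equation at rational times.

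By the first part, the continuous map $(s,t,\gamma)\mapsto(s,t,\gamma(s))$ is injective on this set. By the Lusin--Souslin theorem \cite[Section 15.A]{kechris}, its image is Borel and its inverse is Borel.
\end{proof}

\begin{proof}[Proof of \textup{(W3)} in Theorem~\ref{t:abstract}]
Let $X'$ be a dominated solution. By (c),
\[
\mathbb E\int_0^T(q+\ell_k)(t,X'(t))\,dt\le C\int_{[0,T]\times E}(q+\ell_k)\,d\mu<\infty
\]
for all $k$ and $T$. Hence almost surely all the trajectories in (a) are regular. By Lemma~\ref{l:flow}, with $\tau_0'=0$,
\[
X'(t)=\phi_{\tau_k',t}(X'(\tau'_k)),\quad\tau'_k<t<\tau'_{k+1},
\]
and the same formula gives the left limit at $\tau'_{k+1}$. So the compensator in (b) is a predictable function of the initial position and of the past jumps. It is the same function as for the minimal process. By Jacod's uniqueness theorem \cite{jacod}, the law of a marked point process is determined by the initial law and by the compensator in the filtration generated by the initial data and the points. Thus the initial positions and the jumps of $X'$ and of $X$ have the same joint law, and so do the paths.
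\end{proof}

\end{document}
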